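\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stm}[1]{\medskip\noindent\underline{\bf #1:} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\F}{{\cal F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Exact solutions of quartic stargenvalue equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dias and Prata evaluated their formal solution of the stargenvalue equation for quadratic Hamiltonians. Here the evaluation is carried to degree four, for the quartic invariants of the real Freudenthal triple systems. The series defining the star exponential then diverges. The star cosine converges, and is summed in closed form by a single two-parameter formula. This formula yields the propagator and the diagonal and non-diagonal stargenfunctions. For every quartic of the family that takes both signs the spectrum is found exactly: it consists of an absolutely continuous half-line and a quadratic sequence of eigenvalues. Seven exceptional cases appear to be new, among them Cartan's $E_7$ invariant in 28 degrees of freedom.
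\end{abstract}

\section{Introduction}

Quantum mechanics in phase space replaces an operator $\hat f$ on $L^2(\mathbb R^N)$ by its Weyl symbol $f(z)$, $z=(q,p)$, and the operator product by
\[
f*g=f\exp\Big(\frac i2\,\overleftarrow\partial\cdot J\,\overrightarrow\partial\Big)g,
\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \hbar=1 .
\]
The spectral problem for an observable $A$ becomes the stargenvalue equation
\begin{equation}\label{sg}
A*g=a'g,\qquad g*A=a\,g .
\end{equation}
The diagonal solution that carries the probabilities is the symbol of the spectral measure of $\hat A$. Dias and Prata \cite{DP} wrote it formally as
\begin{equation}\label{formal}
\Delta_*(A-a)=\frac1{2\pi}\int dk\,e_*^{ik(A-a)},\qquad
e_*^{sA}=\sum_{n\ge0}\frac{s^n}{n!}A^{*n}.
\end{equation}
Their theorem sums this series for quadratic $A$. Extending \cite{BFFLS}, they also perform the integral and find the spectrum when the Hessian is proportional to a symplectic matrix. In that case every star power of a quadratic form is a polynomial in the form itself.

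The quadratic theory is by now very complete \cite{GGNV,Hor,CR,Cahen}, and the relation of \eqref{sg} to the ordinary eigenvalue problem has been made rigorous \cite{dGL}. Much less is explicit in higher degree. For a general symbol one computes the star exponential order by order in $\hbar$ \cite{BS}, or extracts it from a propagator known beforehand \cite{BGM}. Closed solutions exist for particular systems, such as the solvable one-dimensional potentials of \cite{CFZ}.

The quartics treated here are Casimir functions, one for each real simple Lie algebra with a Heisenberg grading. Some of their spectra are therefore known from representation theory. The orthogonal series amounts to harmonic analysis on hyperboloids \cite{Str,RaS}. Frahm, Weiske and Zhang \cite{FWZ} settled the Hermitian algebras, for which $A\ge0$ and the spectrum is discrete; they also computed the Weyl transforms of the Knapp--Stein kernels built from $A$. Zhang \cite{Zh} settled the discriminant of a binary cubic, which belongs to $\mathfrak g_{2(2)}$. These are the closest earlier results. We know of no determination of the spectrum for
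\begin{equation}\label{seven}
\mathfrak f_{4(4)},\ \ \mathfrak e_{6(6)},\ \ \mathfrak e_{6(2)},\ \ \mathfrak e_{7(7)},\ \
\mathfrak e_{7(-5)},\ \ \mathfrak e_{8(8)},\ \ \mathfrak e_{8(-24)},
\end{equation}
and of no closed star exponential for any of the exceptional quartics.

In this paper all members of the family are solved by one argument. We obtain 1) a closed formula for the star cosine, which reduces to that of \cite[Section 4.2]{DP} when a parameter vanishes and gives the star exponential as a single integral; 2) the resolvent, the diagonal stargenfunctions and ladder formulae for non-diagonal ones; and 3) the exact spectrum whenever $A$ takes both signs, in particular in all the cases \eqref{seven}. The stargenfunctions are specified through their pairings with the Wigner functions of finite combinations of Hermite functions. This determines them completely, but we do not give pointwise expressions for them.

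Section 2 introduces the quartics and their star products. Section 3 contains the closed formula and section 4 the Heisenberg picture. The spectrum and the stargenfunctions are found in section 5. Sections 6, 7 and 8 work out examples, and section 9 concludes.

\section{Freudenthal quartics}

\subsection{Definition}

Let $b\ge0$, $c>0$ and $b+c=N/2$. Put
\[
a_0=bc+\frac N4,\qquad
\beta_n=n\Big(n+b-\frac12\Big)\Big(n+c-\frac12\Big)\Big(n+\frac N2-1\Big).
\]
We call a real quartic form $A\neq0$ on $\mathbb R^{2N}$ a {\it Freudenthal quartic} if it has the following three properties. Our proofs use nothing else about $A$.

\begin{itemize}
\item[(F1)] $\pm A=\sum_r Q_r^2-\sum_s R_s^2$, where the real quadratic forms $Q_r,R_s$ Poisson commute with $A$ and satisfy $Q_r(Jz)=Q_r(z)$, $R_s(Jz)=-R_s(z)$.
\item[(F2)] The classical trajectories of $A$ satisfy $\ddot z=-4A(z)\,z$.
\item[(F3)] $A(\partial)A^n=16\beta_nA^{n-1}$ for $n\ge1$, and the constant matrix $(\partial_jA)(\partial)\,\partial_lA$ is a multiple of the identity.
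\end{itemize}

The examples arise as follows (see \cite{SS,Fr} for the structure theory). Let $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ be a graded real simple Lie algebra, not of type $C$, with $\mathfrak g_2=\mathbb RE$ and $\mathfrak g_{-2}=\mathbb RF$, where $E,F$ belong to an $\mathfrak{sl}_2$-triple. The bracket makes $\mathfrak g_{-1}$ a symplectic space. The centralizer $\mathfrak m$ of $E$ and $F$ acts on it with moment map $\mu(z)=\frac12{\rm ad}(z)^2E$. Let $A$ be a nonzero multiple of the Killing square of $\mu$. We quote two facts.

(a) $A\ne0$, its Hamiltonian vector field is a nonzero constant times $\mu(z)z$, and $\mu(z)^2z$ is a nonzero constant times $A(z)z$ \cite{SS}.

(b) Outside type $A$, the module $\mathfrak g_{-1}$ is irreducible, and the invariant constant coefficient operator of order four maps $A^n$ to a constant times $\beta_nA^{n-1}$, with the parameters below \cite{Kim}. In type $A$ one has $A=\pm Q^2$ for a nondegenerate quadratic form $Q$, and the identity is elementary.
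\[
\begin{array}{c|ccccccc}
\text{type}&A&B,D&G_2&F_4&E_6&E_7&E_8\\\hline
N&\ge1&\ge3&2&7&10&16&28\\
(b,c)&(0,\frac N2)&(1,\frac N2-1)&(\frac13,\frac23)&(2,\frac32)&(2,3)&(3,5)&(5,9)\\[2pt]
a_0&\frac N4&\frac{3N}4-1&\frac{13}{18}&\frac{19}4&\frac{17}2&19&52
\end{array}
\]

Since $\mu$ is conserved, (a) shows that exactly one normalization of $A$ satisfies (F2). A Cartan involution $\theta$ with $\theta E=-F$ gives the compatible complex structure $z\mapsto\pm[F,\theta z]$, which we take as $J$. Then $\mu(Jz)=\theta\mu(z)$, and the compact and noncompact components of $\mu$ give (F1). The operator in (b) is $A(J\partial)=A(\partial)$. The constant is $16$ because $A(\nabla A)=16A^3$ by Lemma 1 below, which uses only (F1) and (F2). Finally, the symmetric matrix in (F3) commutes with any group of linear symmetries of $A$ that is closed under transposition. The group generated by $\mathfrak m$ (in type $A$, the orthogonal group of $Q$) is such a group and is irreducible, so the matrix is scalar.

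For $\mathfrak g_{2(2)}$ and for the algebras \eqref{seven}, the usual Jordan algebra coordinates exhibit a subspace on which $A$ is the product of one coordinate and a cubic norm in the others. These quartics thus take both signs.

\subsection{Basic properties}

\stm{Lemma 1} Let $X=J\nabla A$.

1) $A(z+sX)=(1+4s^2A)^2A$ and $\tr(JA'')^2=-8(N+2)A$.

2) $|A(z)|\le|z|^4/4$, and the sign in (F1) is $+$.

3) On the unit sphere, the set $\{4A=1\}$ is a finite disjoint union of compact submanifolds of even codimension. Along each of them $1-2\sqrt A$ has a positive definite normal Hessian.

\stm{Proof} 1) Near a point of $\mathbb C^{2N}$ where $A\neq0$, choose a branch $H=\sqrt A$ and put $Y=J\nabla H=X/2H$, $I=JH''$. By (F2) the flow of $H$ obeys $\ddot z=-z$. Hence $IY=-z$, and the flow is
\[
\varphi_t(z)=z\cos t+Y(z)\sin t .
\]
It preserves $A$, so by homogeneity $A(z+sY)=(1+s^2)^2A$. This is the first identity. The matrix $\cos t+I\sin t$ is symplectic and $I$ is Hamiltonian. Thus $(\cos t-I\sin t)(\cos t+I\sin t)=1$, that is, $I^2=-1$. From $JA''=2HI+2Y\nabla H^T$ and $\nabla H\cdot Y=0$ we get
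\[
\tr(JA'')^2=4A\tr I^2+8H\,\nabla H\cdot IY=-8NA-16A .
\]

2) At a critical point of $A$ on the unit sphere, Euler's identity gives $X=4AJz$. By 1) and $A(Jz)=A(z)$ we have $16A^3=A(X)=256A^5$. The critical values therefore lie in $\{0,\pm\frac14\}$, which proves the bound. A conserved quadratic form $Q$ is invariant under $\varphi_t$, so $Q(X)=4A\,Q(z)$. At a critical point with $A=\frac14$ this forces all $R_s$ to vanish, and at one with $A=-\frac14$ it forces all $Q_r$ to vanish. One of the two kinds of point exists, and in either case the sign is $+$.

3) On the real cone $\{A>0\}$ take $H>0$. The map $Y=\varphi_{\pi/2}$ commutes with $J$ and satisfies $Y\circ Y=-{\rm id}$. Hence $\nabla H=-JY$ is an involution of the cone. By Euler's identity and 2), its fixed set is the zero set of the nonnegative function $\frac12|z|^2-H$. The components of the fixed set of a smooth involution are submanifolds, tangent to the $+1$ eigenspace of its differential, here $H''$. Along them $H''^2=1$, so the Hessian $1-H''$ equals $2$ on the normal space. Moreover $H''^2=1$ and $(JH'')^2=-1$ imply $JH''=H''J$, so the normal space has even dimension. It remains to intersect with the sphere. \fin

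\subsection{Star products}

\stm{Lemma 2} For $n\ge0$,
\begin{equation}\label{rec}
A*A^n=A^n*A=A^{n+1}-n(2n+N)A^n+\beta_nA^{n-1}.
\end{equation}

\stm{Proof} Up to an additive constant, $A=\sum Q_r*Q_r-\sum R_s*R_s$. The star commutator with a quadratic form is $i$ times the Poisson bracket. Hence $A$ star commutes with any $f(A)$, and only even orders occur in $A*f(A)$. By Lemma 1, $A''(X,X)=16A^2$, and the term of order two is
\[
-\tfrac18\big[f''A''(X,X)-f'\tr(JA'')^2\big]=-2A^2f''-(N+2)Af'.
\]
The term of order four is $\frac1{16}A(\partial)f(A)$, which is given by (F3). \fin

Equation \eqref{rec} is the recurrence of the continuous dual Hahn polynomials \cite[Section 9.3]{KLS}. So the Weyl quantization of $A^n$ is $p_n(\hat A)$, where
\[
p_n(a_0+\nu^2)=(b+\tfrac12)_n(c+\tfrac12)_n\,
{}_3F_2\big(-n,\tfrac12+\nu,\tfrac12-\nu;\,b+\tfrac12,c+\tfrac12;\,1\big).
\]
The quadratic analogue involves Meixner--Pollaczek polynomials \cite{K89}. For the orthogonal series, the reduction of star products to one variable is familiar in higher-spin theory \cite{JM}.

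The recurrence gives $|p_n(a)|\le K^n(n!)^2$, where from now on $K$ denotes a constant that may change. Hence
\[
g_a=\sum_{n\ge0}\frac{p_n(a)}{\beta_1\cdots\beta_n}\,A^n
\]
is entire. Up to a factor it is the only power series in $A$ that solves \eqref{sg} with $a'=a$. It exists for every complex $a$, so it cannot by itself select the spectrum.

Nor can the series in \eqref{formal} be used. Consider the functional that maps $a^n$ to $A^{*n}(0)$. It maps $p_n$ to $\delta_{n0}$, so it makes the monic polynomials $p_n$ orthogonal, with squared norms $\beta_1\cdots\beta_n$. Therefore $A^{*2n}(0)\ge\beta_1\cdots\beta_n\ge K^{-n}(n!)^4$, and {\it the exponential series diverges at $z=0$ for every $s\ne0$}.

\section{Solution for quartic phase space functionals}

Put $B=A-a_0$ and
\begin{equation}\label{M}
M(k,A)=\cosh^{-N}\!\Big(\frac k2\Big)\;
{}_0F_1\Big(b+\frac12;\,A\tanh^2\frac k2\Big).
\end{equation}

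\stm{Theorem 1} For $|k|<\pi$, locally uniformly in $z$,
\begin{equation}\label{main}
\sum_{n\ge0}\frac{k^{2n}}{(2n)!}B^{*n}=C(k,A):=
\frac{\sqrt\pi\,\sinh k}{2^b\,\Gamma(b+\frac12)}
\Big(\frac{\partial}{\partial\cosh k}\Big)^{b}
\Big[\sinh^{2b-1}\!k\;M(k,A)\Big].
\end{equation}
The right side, defined first for $k>0$, extends to an even holomorphic function on $|\im k|<\pi$. If $b$ is not an integer, the derivative is that of Riemann and Liouville with base point $\cosh k=1$.

\medskip
In the table $b$ is an integer except for $G_2$. In all the other cases $C$ is thus an elementary function.

\stm{Proof} Let $t=\tanh^2(k/2)$, $\vartheta=t\partial_t$ and $f={}_0F_1(b+\frac12;tA)$. Comparing coefficients of $A^n$ by means of \eqref{rec},
\begin{equation}\label{inter}
A*f=\Big[t^{-1}\vartheta(\vartheta+b-\tfrac12)-\vartheta(2\vartheta+N)
+t(\vartheta+c+\tfrac12)(\vartheta+\tfrac N2)\Big]f .
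\end{equation}
On the other hand, consider
\[
{\cal L}=\partial_k^2+2b\coth k\,\partial_k+b^2
=\frac{(1-t)^2}t\,\vartheta^2+\Big(b-\frac12\Big)\frac{1-t^2}t\,\vartheta+b^2 .
\]
The operator $(1-t)^{-N/2}{\cal L}(1-t)^{N/2}$ is obtained by replacing $\vartheta$ with $\vartheta-\frac N2\frac t{1-t}$. Expanding and using $b+c=N/2$, one finds the bracket in \eqref{inter} minus $a_0$. Since $M=(1-t)^{N/2}f$, we have
\[
B*M={\cal L}M,\qquad M(0,A)=1 .
\]
The even solution of ${\cal L}\phi=\nu^2\phi$ with $\phi(0)=1$ is the Jacobi function \cite{K84}
\begin{equation}\label{phi}
\phi_\nu(k)={}_2F_1\Big(b+\nu,b-\nu;b+\frac12;\frac{1-y}2\Big)
=\int(\cosh k+\sigma\sinh k)^{\nu-b}\,dm_b(\sigma).
\end{equation}
Here $y=\cosh k$, and $m_b$ is the probability measure on $[-1,1]$ proportional to $(1-\sigma^2)^{b-1}d\sigma$ (two equal atoms at $\pm1$ if $b=0$). Write $\phi_\nu=\sum k^{2n}\pi_n(\nu^2)$, with polynomials $\pi_n$. As ${\cal L}k^{2n}=2n(2n+2b-1)k^{2n-2}+O(k^{2n})$, the differential equation fixes the Taylor coefficients recursively. Those of $M$ are therefore the star polynomials $\pi_n(B)$.

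Write the right side of \eqref{main} as ${\cal T}M$. An even holomorphic function $g$ on $|\im k|<\pi$ is a holomorphic function of $y\in\mathbb C\setminus(-\infty,-1]$. For an integer $m>b$ and $y_\tau=1+\tau(y-1)$,
\begin{multline}\label{RL}
\partial_y^b\big[(y^2-1)^{b-\frac12}g\big]\\
=\partial_y^m\Big[\frac{(y-1)^{m-\frac12}}{\Gamma(m-b)}
\int_0^1(1-\tau)^{m-b-1}\tau^{b-\frac12}(y_\tau+1)^{b-\frac12}g(y_\tau)\,d\tau\Big].
\end{multline}
So ${\cal T}g$ is holomorphic on the same domain. From
\[
\partial_y^b(y-1)^{n+b-\frac12}
=\frac{\Gamma(n+b+\frac12)}{\Gamma(n+\frac12)}\,(y-1)^{n-\frac12}
\]
we see that ${\cal T}$ acts triangularly on Taylor series. Euler's transformation gives
\[
\sinh^{2b-1}\!k\;\phi_\nu=(2y-2)^{b-\frac12}\,
{}_2F_1\big(\tfrac12-\nu,\tfrac12+\nu;b+\tfrac12;\tfrac{1-y}2\big),
\]
and termwise differentiation yields
\[
{\cal T}\phi_\nu=\cosh\tfrac k2\;
{}_2F_1\big(\tfrac12-\nu,\tfrac12+\nu;\tfrac12;-\sinh^2\tfrac k2\big)=\cosh\nu k .
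\]
Hence the Taylor coefficients of ${\cal T}M$ are $B^{*n}/(2n)!$, and holomorphy gives the convergence. \fin

\subsection{The star exponential}

We now attach operators to these functions. Let $\F$ be the space of finite combinations of Hermite functions. For $\chi,\psi\in\F$ let $W$ be the cross-Wigner function, normalized by $\langle\chi,\hat f\psi\rangle=\int fW\,dz$. It is a polynomial times $e^{-|z|^2}$. We say that a function $f$, tempered or not, {\it represents} an operator $T$ if $fW$ is integrable and $\int fW\,dz=\langle\chi,T\psi\rangle$ for all $\chi,\psi\in\F$. Even functions of $\hat\nu$ will mean functions of $\hat\nu^2=\hat B$.

\stm{Theorem 2} The operator $\hat A$ is essentially self-adjoint on $\F$, and the spectral measure of each $\psi\in\F$ has support bounded above. For all real $k$, the functions $M(k,A)$ and $C(k,A)$ represent $\phi_{\hat\nu}(k)$ and $\cosh k\hat\nu$. For $\re s>0$ the operator $e^{s\hat A}$ is represented by
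\begin{equation}\label{exp}
e_*^{sA}=\frac{e^{sa_0}}{\sqrt{\pi s}}\int_0^\infty e^{-k^2/4s}\,C(k,A)\,dk .
\end{equation}
The matrix elements of the propagator $e^{it\hat A}$ are the limits as $s\to it$.

\stm{Proof} Each $Q_r$ Poisson commutes with $|z|^2$. So $\hat\Omega=\sum\hat Q_r^2$ preserves the finite-dimensional levels of the harmonic oscillator, and $\F$ is the orthogonal sum of the eigenspaces $\F_\omega$ of $\hat\Omega$. The operator
\[
\hat A=\hat\Omega-\sum\hat R_s^2+{\rm const}
\]
commutes with $\hat\Omega$. It therefore preserves each $\F_\omega$ and is bounded above there.

Since $\hat A$ has degree four in creation and annihilation operators, $\|\hat A^n\psi\|\le K^{n+1}(2n)!$ for $\psi\in\F$. A semibounded symmetric operator with a total set of such vectors is essentially self-adjoint \cite[Theorem X.40]{RS}. Applying this on each $\F_\omega$ proves the first sentence of the theorem. The same bound shows that $e^{\epsilon\sqrt{|a|}}$ is integrable against the spectral measure of $\psi$ for some $\epsilon>0$.

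On the support of that measure $\re\nu$ is bounded. By \eqref{phi}, $|\phi_\nu(k)|\le Ke^{|\im\nu||\im k|}$ there, locally uniformly in $|\im k|<\pi/2$, and the same holds for $\cosh\nu k$. Thus $\langle\chi,\phi_{\hat\nu}(k)\psi\rangle$ and $\langle\chi,\cosh(k\hat\nu)\psi\rangle$ are holomorphic in a strip around the real axis. Their Taylor coefficients are the matrix elements of $\pi_n(\hat B)$ and $\hat B^n/(2n)!$.

On the phase space side, Lemma 1 gives
\[
|{}_0F_1(b+\tfrac12;tA)|\le e^{2\sqrt{|tA|}}\le e^{|t|^{1/2}|z|^2},
\qquad t=\frac{y-1}{y+1},\qquad 1-|t|^2=\frac{4\re y}{|y+1|^2}.
\]
So $M$ is a holomorphic function on $\re y>0$ with values in $L^1(|W|dz)$, of polynomial growth in $\re y\ge\frac12$. By \eqref{RL} and Cauchy's estimates, $C$ is holomorphic in the same sense and has polynomial growth for $y\ge1$. By the proof of Theorem 1, $\int MW$ and $\int CW$ have the same Taylor series at $k=0$ as the two matrix elements above. They therefore coincide with them for all real $k$.

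Formula \eqref{exp} follows from $\int_0^\infty e^{-k^2/4s}\cosh\nu k\,dk=\sqrt{\pi s}\,e^{s\nu^2}$ and Fubini's theorem, since $\int|CW|\,dz\le Ke^{Kk}$. The last claim follows by dominated convergence. \fin

\section{The Heisenberg picture and non-diagonal solutions}

Property (F2) survives quantization with only a shift of $A$. The resulting identity is a closure relation, of the kind that Odake and Sasaki \cite{OS} use to build ladder operators in one degree of freedom.

Fix a coordinate $z_j$ and write $[f,g]_*=f*g-g*f$. The trace of the matrix in (F3) is $4A(\partial)A=64\beta_1$, and $\beta_1=\frac N2(a_0+\frac14)$. Hence $(\partial_jA)(\partial)A=16(a_0+\frac14)z_j$. Using $[A,z_j]_*=-iX_j$, (F2) and $X(J\xi)=-\nabla A(\xi)$, we obtain
\[
[A,[A,z_j]_*]_*=4Az_j+\tfrac14X_j(J\partial)A=(4B-1)z_j=2(B*z_j+z_j*B)-z_j .
\]
In terms of $v_j=[B,z_j]_*-z_j=-iX_j-z_j$, this reads
\begin{equation}\label{closure}
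B*z_j=z_j*(B+1)+v_j,\qquad B*v_j=v_j*(B+1)+4z_j*B .
\end{equation}
For $\nu\neq0$ define
\[
z^\pm_{j,\nu}=\frac{z_j}2\pm\frac{v_j}{4\nu}.
\]
If $B*g=g*B=\nu^2g$, then \eqref{closure} gives
\begin{equation}\label{ladder}
B*(z^\pm_{j,\nu}*g)=(\nu\pm1)^2\,z^\pm_{j,\nu}*g,\qquad
(z^\pm_{j,\nu}*g)*B=\nu^2\,z^\pm_{j,\nu}*g .
\end{equation}
Each diagonal solution thus generates non-diagonal ones.

Induction on \eqref{closure} also gives
\[
\hat B^n\hat z_j=\hat z_j\,\frac{(\hat\nu+1)^{2n}+(\hat\nu-1)^{2n}}2
+\hat v_j\,\frac{(\hat\nu+1)^{2n}-(\hat\nu-1)^{2n}}{4\hat\nu},
\]
where both fractions are polynomials in $\hat B$. Consequently, for real $k$,
\begin{equation}\label{heis}
\cosh(k\hat\nu)\,\hat z_j=\cosh k\;\hat z_j\cosh(k\hat\nu)
+\sinh k\;\hat v_j\,\frac{\sinh k\hat\nu}{2\hat\nu}.
\end{equation}
This is an identity between matrix elements on $\F$, with polynomial operators on the left moved onto $\chi$. Indeed, both sides are real analytic in $k$ by the proof of Theorem 2, and their Taylor series agree.

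\section{Spectrum and stargenfunctions}

From now on $\Delta_*(A-a)\,da$ denotes the symbol of the spectral measure of $\hat A$. Let
\[
\Lambda=\{\nu\in\tfrac N2+\mathbb Z:\ \nu>0\},\qquad
\Phi_\nu(k)=e^{-(\nu+b)k}\,{}_2F_1(b,b+\nu;1+\nu;e^{-2k}).
\]
For $\chi,\psi\in\F$ put $G(k)=\int M(k,A)\,W\,dz$ and $r(\nu)=\langle\chi,(\nu^2-\hat B)^{-1}\psi\rangle$.

\stm{Theorem 3} For large $\re\nu$,
\begin{equation}\label{res}
r(\nu)=\frac{\sqrt\pi\,\Gamma(b+\nu)}{\Gamma(b+\frac12)\,\Gamma(1+\nu)}
\int_0^\infty G(k)\,\Phi_\nu(k)\sinh^{2b}\!k\,dk .
\end{equation}
The function $r(\nu)/\Gamma(b+\nu)$ continues meromorphically to $\re\nu>-c$. Its poles are simple and lie in $\frac N2+\mathbb Z$. Apart from a possible atom at $a_0$ when $b=0$,
\[
\Delta_*(A-a)=\Delta^{\rm ac}_a+\sum_{\nu\in\Lambda}\delta(a-a_0-\nu^2)\,\Delta_\nu ,
\]
where $\Delta^{\rm ac}_a=0$ for $a>a_0$, and for $\nu\in\Lambda$, $\kappa>0$,
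\begin{equation}\label{stargen}
\langle\Delta_\nu,W\rangle=2\nu\operatorname{Res}_{\nu}r,\qquad
\langle\Delta^{\rm ac}_{a_0-\kappa^2},W\rangle=\frac{r(-i\kappa)-r(i\kappa)}{2\pi i}.
\end{equation}

\stm{Proof} The function $\Phi_\nu$ solves ${\cal L}\Phi=\nu^2\Phi$. For $\re\nu$ large compared with $|\re\lambda|$, Green's formula and the behaviour of ${}_2F_1$ at argument $1$ give
\[
(\nu^2-\lambda^2)\int_0^\infty\phi_\lambda\Phi_\nu\sinh^{2b}\!k\,dk
=-\lim_{k\to0}\Phi_\nu'(k)\sinh^{2b}\!k
=\frac{\Gamma(b+\frac12)\,\Gamma(1+\nu)}{\sqrt\pi\,\Gamma(b+\nu)} .
\]
Divide by $\nu^2-\lambda^2$ and integrate against the spectral measure, on whose support $|\phi_\lambda(k)|\le e^{Kk}$. By Theorem 2 this proves \eqref{res}.

The continuation rests on the following expansion, in which the sum is finite:
\begin{equation}\label{asym}
G(k)=\sum_{\lambda\in N/2+\mathbb Z}G_\lambda\,e^{(\lambda-b)k}+O\big(k\,e^{-Nk/2}\big),
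\qquad k\to+\infty .
\end{equation}
To prove it, write the even part of $W$ as $\sum_jW_j(z)e^{-|z|^2}$, with $W_j$ homogeneous of degree $2j$. The odd part does not contribute. Put $u=\tanh(k/2)$. On the unit sphere put $h=2\sqrt A$, which either lies in $[0,1]$ or is imaginary. Insert ${}_0F_1(b+\frac12;x)=\int e^{2\sigma\sqrt x}dm_b(\sigma)$ and integrate over the radius:
\[
G(k)=(1-u^2)^{N/2}\sum_j\frac{\Gamma(N+j)}2
\int_{S^{2N-1}}\!\int\frac{W_j(\zeta)\,dm_b(\sigma)\,d\zeta}{(1-u\sigma h(\zeta))^{N+j}} .
\]
As $u\to1$, the integrand stays bounded outside the region where $h$ is real and $\eta=1-\sigma h$ is small.

Consider that region near a component of $\{h=1\}$ of codimension $d$. By Lemma 1 and the Morse--Bott lemma, $1-h=|\xi|^2$ in suitable normal coordinates $\xi\in\mathbb R^d$. For $d>0$ the variable $1-h$ therefore has a density $(1-h)^{d/2-1}$ times a smooth function. For $b>0$ the density of $1-\sigma$ is $(1-\sigma)^{b-1}$ times a smooth function. Since $\eta=(1-\sigma)+\sigma(1-h)$, the image of $W_j\,dm_b\,d\zeta$ under $\eta$ is, near $0$,
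\[
\eta^{\rho-1}f(\eta)\,d\eta,\qquad \rho=b+d/2,\quad f\text{ smooth}.
\]
This remains true if just one of $b,d$ vanishes. If both vanish, the image is an atom at $0$.

Now $1-u\sigma h=u(\epsilon+\eta)$ with $\epsilon=2/(e^k-1)$. Put $n=N+j$ and expand $f$ by Taylor's formula. The beta integral gives
\[
\int_0^{\eta_0}\frac{\eta^{\rho-1}f(\eta)\,d\eta}{(\epsilon+\eta)^n}
=\sum_{0\le l<n-\rho}f_l\,\epsilon^{\rho+l-n}+O\Big(\log\frac1\epsilon\Big)
\]
with constants $f_l$, while an atom contributes a multiple of $\epsilon^{-n}$. The functions $u$, $e^k\epsilon$ and $e^k(1-u^2)$ are analytic in $e^{-k}$ and nonzero at $e^{-k}=0$. Because {\it $d$ is even}, all the resulting exponents lie in $\frac N2-b+\mathbb Z$. This proves \eqref{asym}.

The function $\Phi_\nu/\Gamma(1+\nu)$ is entire in $\nu$. So the range $0<k<1$ in \eqref{res} contributes an entire function to $r/\Gamma(b+\nu)$. For $k\ge1$, $\Phi_\nu\sinh^{2b}k/\Gamma(1+\nu)$ equals $e^{(b-\nu)k}$ times a convergent power series in $e^{-2k}$. Each exponential in \eqref{asym} can thus be integrated termwise, and produces simple poles in $\frac N2+\mathbb Z$. The remainder gives an integrand of size $O(ke^{-(c+\re\nu)k})$, and hence a function holomorphic in $\re\nu>-c$.

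Finally, $\nu\mapsto a_0+\nu^2$ maps the right half-plane onto $\mathbb C\setminus(-\infty,a_0]$, and sends $\pm i\kappa$ to $a_0-\kappa^2\pm i0$. Since $c>0$, the function $r$ is holomorphic at these points. Stieltjes inversion gives the stated decomposition and \eqref{stargen}. The mass at $a_0$ is $\lim_{\nu\to0}\nu^2r(\nu)$, which vanishes if $b>0$. \fin

It remains to decide which of the allowed values occur.

\stm{Theorem 4} If $A$ takes both signs, then
\[
\operatorname{spec}\hat A=(-\infty,a_0]\;\cup\;
\big\{a_0+\nu^2:\ \nu\in\tfrac N2+\mathbb Z,\ \nu>0\big\}.
\]
The spectrum below $a_0$ is purely absolutely continuous, and $a_0$ is not an eigenvalue if $b>0$. For every $\nu\in\Lambda$, the non-diagonal stargenfunction $z^+_{j,\nu}*\Delta_\nu$ is nonzero for some $j$.

\medskip
The second sentence is contained in Theorem 3. For the rest, note that the expectation of $\hat A$ in the coherent state centred at $Rz$ is $R^4A(z)+O(R^2)$. Hence $\hat A$ is unbounded both above and below. We treat the two parts of the spectrum in turn.

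\subsection{The continuous part}

Since $\hat A$ is unbounded below and $\F$ is dense, some $\psi\in\F$ has nonzero spectral measure on $(-\infty,a_0)$. By \eqref{stargen}, its density is real analytic on that interval. Its zeros are therefore isolated, and the whole half-line belongs to the spectrum.

\subsection{The discrete part}

For $\lambda\in\Lambda$ let $P_\lambda$ be the projector with symbol $\Delta_\lambda$, possibly zero. Only finitely many $P_\lambda$ act nontrivially on a given vector of $\F$. On $(-\infty,a_0]$ we have $|\cosh k\nu|\le1$ and $|\sinh(k\nu)/\nu|\le k$. Between vectors of $\F$, equation \eqref{heis} thus becomes
\[
\sum_\lambda P_\lambda\hat z_j\cosh\lambda k
=\sum_\lambda\Big[\hat z^+_{j,\lambda}P_\lambda\cosh(\lambda+1)k
+\hat z^-_{j,\lambda}P_\lambda\cosh(\lambda-1)k\Big]+O(ke^k).
\]
Comparing the terms that grow faster than the error,
\begin{equation}\label{sel}
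P_\lambda\hat z_j=\hat z^+_{j,\lambda-1}P_{\lambda-1}+\hat z^-_{j,\lambda+1}P_{\lambda+1},
\qquad\lambda\in\Lambda,\ \lambda>1 .
\end{equation}
Fix $\nu\in\Lambda$ and let $P=\sum_{\lambda\ge\nu+1}P_\lambda$. By Theorem 3 this is the spectral projector of $(a_0+\nu^2,\infty)$. As $\hat A$ is unbounded in both directions, $P\neq0$ and $P\neq1$. Summing \eqref{sel} over $\lambda\ge\nu+1$ gives
\[
P\hat z_j-\hat z_jP=S_j-T_j,\qquad
S_j=\hat z^+_{j,\nu}P_\nu,\quad T_j=\hat z^-_{j,\nu+1}P_{\nu+1}.
\]
The left side is a skew-Hermitian form on $\F$, so $S_j^\dagger-T_j=T_j^\dagger-S_j$. By \eqref{ladder}, left multiplication by $\hat B$ acts as $\nu^2$ on the first of these differences and as $(\nu+1)^2$ on the second. Both must vanish, and so $T_j=S_j^\dagger$.

Suppose that $S_j=0$ for all $j$. Then $P$ commutes, as a form on $\F$, with all creation and annihilation operators. It follows that $P$ maps the oscillator vacuum to a multiple of itself, and then by induction that it multiplies every Hermite function by the same number. This contradicts $P\ne0,1$. Hence some $S_j$ is nonzero, and in particular $P_\nu\neq0$. This completes the proof of Theorem 4. \fin

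\section{Squares of quadratic forms and of angular momentum}

Let $Q=\frac12\sum\pm(q_j^2+p_j^2)$ and $A=Q^2$. Here $b=0$ and $B=Q*Q$, and \eqref{main} reads
\[
\tfrac12\big(e_*^{kQ}+e_*^{-kQ}\big)
=\cosh^{-N}(k/2)\,\cosh\big(2Q\tanh(k/2)\big).
\]
The odd part of $e_*^{kQ}$ is $Q*\int_0^kC$. We thus recover the star exponential of \cite[Section 4.2]{DP}. Its hyperbolic version corresponds to $A=-(q\cdot p)^2$.

Next let $A=(q\cdot\gamma q)(p\cdot\gamma p)-(q\cdot p)^2$, where $\gamma$ is diagonal with entries $\pm1$ and $N\ge3$. This is the squared angular momentum in any signature. Now $b=1$, and
\[
C(k,A)=\frac{\partial}{\partial k}\left[\cosh^{2-N}(k/2)\,
\frac{\sinh\big(2\sqrt A\tanh(k/2)\big)}{\sqrt A}\right].
\]
For indefinite $\gamma$, Theorem 4 returns the known spectrum of the Laplacians on the hyperboloids \cite{Str}, up to sign and a shift.

\section{The discriminant of a binary cubic}

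Let $N=2$ and $w_j=(q_j+ip_j)/\sqrt2$. In these coordinates the normalized discriminant is
\begin{align*}
A&=\tfrac19\big(3|w_1|^2-|w_2|^2\big)^2-\tfrac49\big|\sqrt3\,w_1w_2+\bar w_2^2\big|^2\\
&=|w_1|^4-2|w_1w_2|^2-\tfrac13|w_2|^4-\tfrac8{3\sqrt3}\re(w_1w_2^3).
\end{align*}
The first line displays (F1). The four terms of the second line give
\[
A(\partial)A=4+4+\tfrac49+\tfrac{64}9=\tfrac{140}9=16\beta_1 ,
\]
which confirms $(b,c)=(\frac13,\frac23)$. Formula \eqref{main} holds with a derivative of order $\frac13$, and
\[
\operatorname{spec}\hat A=(-\infty,\tfrac{13}{18}]\cup\{\tfrac{13}{18}+n^2:\ n=1,2,\dots\}.
\]
The spectral decomposition in this case is due to Zhang \cite{Zh}, who analysed the Casimir operator of $\mathfrak{sl}_2$ on weight spaces.

\section{Cartan's quartic}

Let $N=28$, and arrange the variables $w_{jl}=(q_{jl}+ip_{jl})/\sqrt2$, $1\le j<l\le8$, in an antisymmetric matrix. The invariant of $E_{7(7)}$, which belongs to $\mathfrak g=\mathfrak e_{8(8)}$, is \cite{CJ}
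\[
A=\tr(w\bar ww\bar w)-\tfrac14(\tr w\bar w)^2+8\re\operatorname{Pf}w .
\]
On the invariant plane of $w_{12}$ it equals $|w_{12}|^4$, so it is normalized as in (F2). It takes both signs, and it does not conserve the number of quanta. With $(b,c)=(5,9)$ our results read
\begin{multline*}
\sum_{n\ge0}\frac{k^{2n}}{(2n)!}(A-52)^{*n}\\
=\frac{\sinh k}{945}\Big(\frac1{\sinh k}\frac\partial{\partial k}\Big)^5
\left[\frac{\sinh^9k}{\cosh^{28}(k/2)}\;
{}_0F_1\Big(\frac{11}2;\,A\tanh^2\frac k2\Big)\right]
\end{multline*}
and
\[
\operatorname{spec}\hat A=(-\infty,52]\cup\{52+n^2:\ n=1,2,\dots\}.
\]
The same formulae hold for $\mathfrak e_{8(-24)}$. For the forms of $\mathfrak e_7$ and $\mathfrak e_6$ in \eqref{seven}, the spectrum is obtained by replacing $52$ with $19$ and $\frac{17}2$ respectively. For $\mathfrak f_{4(4)}$ the threshold is $\frac{19}4$ and the eigenvalues are $\frac{19}4+(n-\frac12)^2$, $n\ge1$. Restoring Planck's constant multiplies all these spectra by $\hbar^2$.

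\section{Conclusions}

The explicit solution of the stargenvalue equation extends from quadratic Hamiltonians to all Freudenthal quartics. The divergent exponential series is replaced by the star cosine \eqref{main}, which gives the propagator \eqref{exp} and the stargenfunctions \eqref{stargen} and \eqref{ladder}. It also gives the exact spectrum of every indefinite member of the family. If a real quadratic form $Q$ Poisson commutes with $A$, then $e^{it\hat Q}$ commutes with $e^{it\hat A}$ by metaplectic covariance. Composing our propagator with that of \cite{DP} therefore gives one for $A+Q$.

The method depends on star powers being polynomials in the Hamiltonian, and this restricts the degree. Suppose that $P$ is homogeneous of degree $d$ and that $P*P$ and $P*P^2$ are polynomials in $P$. Their terms of order $\hbar^2$ have degrees $2d-4$ and $3d-4$. Unless both terms vanish, $d$ must divide $4$. In this sense degree four is the last one that the method can reach.

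\end{document}
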